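\documentclass{article}

\title{Sets Without Optimal Oracles Exist in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\diam}{diam}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\Cs}{\{0,1\}^\infty}

\begin{document}
\maketitle

\begin{abstract}
Stull introduced optimal Hausdorff oracles as a common extension of the known sufficient conditions for Marstrand's projection theorem. He showed that every set has one under the axiom of determinacy, and that some set has none under the continuum hypothesis. We decide the matter in ZFC. For all $0<s<t\leq n$, we construct a set in $\R^n$, of Hausdorff dimension $s$ and packing dimension $t$, in which no subset of positive Hausdorff dimension has an optimal Hausdorff oracle. Both the range of dimensions and the amount by which optimality fails are best possible. We also show that every analytic set of positive dimension has a subset of positive dimension with no optimal Hausdorff oracle.

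The proof replaces the continuum hypothesis by a cardinal invariant and a list-recoverable code. The same method gives, in ZFC, sets of Davies type for a singular measure on the directions.
\end{abstract}

\section{Introduction}
The effective dimensions $\dim(x)$ and $\Dim(x)$ of a point $x\in\R^n$ are the lower and upper growth rates of the Kolmogorov complexity of its approximations. J. Lutz and N. Lutz \cite{LutLut18} proved that their relativized versions determine the Hausdorff and packing dimensions of an arbitrary set $E\subseteq\R^n$:
\begin{equation}\label{eq:p2s}
\dim_H(E)=\min_{A\subseteq\N}\sup_{x\in E}\dim^A(x),\qquad
\dim_P(E)=\min_{A\subseteq\N}\sup_{x\in E}\Dim^A(x).
\end{equation}
This is the \textit{point-to-set principle}. An oracle attaining the first minimum cannot be improved as far as the dimension of $E$ is concerned. A second oracle might nevertheless shorten the descriptions of the points of $E$ at infinitely many precisions. Stull \cite{Stull22} calls $A$ an \textit{optimal Hausdorff oracle} for $E$ if, whatever second oracle is supplied, some point of nearly full dimension receives almost no help from it.

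This has proved to be a useful regularity property in projection theory. Let $p_\theta(x,y)=x\cos\theta+y\sin\theta$. Marstrand's theorem \cite{Marstrand54} states that an analytic set $E\subseteq\R^2$ satisfies
\begin{equation}\label{eq:marstrand}
\dim_H(p_\theta E)=\min\{\dim_H(E),1\}
\end{equation}
for almost every $\theta$. N. Lutz and Stull \cite{LutStu18} obtained the same conclusion when $\dim_H(E)=\dim_P(E)$. Stull \cite{Stull22} showed that sets of both kinds have optimal Hausdorff oracles, and that having one is enough for (\ref{eq:marstrand}). Kaufman's exceptional set estimate \cite{FieStu24}, Bourgain's exceptional set estimate \cite{CCLLMS25}, and the projection theorem for $k$-planes \cite{FieJin26} have since been extended to sets with optimal oracles.

It is therefore natural to ask whether this hypothesis could hold for all sets. Under the axiom of determinacy it does, as Stull deduced from a theorem of Crone, Fishman and Jackson \cite{CroFisJac22}. Under the axiom of choice and the continuum hypothesis (CH) it does not \cite{Stull22}. Any counterexample to (\ref{eq:marstrand}) is also a set without optimal oracles, but Davies' counterexample \cite{Davies79} uses CH, and Richter's co-analytic one \cite{Richter23} uses $V=L$. These results leave open the possibility of a model of ZFC in which every set has an optimal oracle, so that all the theorems above hold for every set. Our main theorem shows that there is no such model.

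\begin{thm}[ZFC]\label{thm:main}
Let $0<s<t\leq n$. There is a set $E\subseteq\R^n$ with $\dim_H(E)=s$ and $\dim_P(E)=t$ which has the following property. For every oracle $A$ there is an oracle $B$ such that every $x\in E$ satisfies
\begin{equation}\label{eq:main}
\dim^{A,B}(x)=0\qquad\text{or}\qquad
\limsup_{r\to\infty}\frac{K^A_r(x)-K^{A,B}_r(x)}{r}\geq t-s.
\end{equation}
In particular, no subset of $E$ of positive Hausdorff dimension has an optimal Hausdorff oracle.
\end{thm}

The constant $t-s$ in (\ref{eq:main}) cannot be increased for any set with these dimensions. The range of $s$ and $t$ is also sharp: the two dimensions of a nonempty set guarantee an optimal Hausdorff oracle exactly when $s=0$ or $s=t$. Moreover, sets without optimal oracles can be found inside every analytic set of positive dimension.

Theorem \ref{thm:main} has a consequence which does not mention computability. For every finite Borel measure $\mu$ and every $\gamma<t-s$, all points of $E$ outside a set of dimension zero lie in infinitely many sets $G_r$, where $G_r$ is a union of dyadic cubes of side $2^{-r}$ and $\mu(G_r)\leq 2^{-\gamma r}$. The closest earlier ZFC result known to us is due to Zindulka \cite{Zindulka12}, who found universally null subsets of full Hausdorff dimension in every analytic subset of $\R^n$. That theorem gives no rate of decay, and the rate is essential here. Indeed, a universally null set of Hausdorff dimension $n$ does have an optimal oracle, because its two dimensions agree.

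We briefly describe the proof. In Stull's construction, CH gives each point only countably many predecessors, and the point reserves blocks of its digits in which to copy information about each of them. We replace countable families by families of functions which can be predicted using short lists of guesses. We then run the construction up to the first cardinal $\kappa$ at which prediction fails. Working up to a critical cardinal is a familiar way of avoiding CH; see \cite{Grzegorek80, Zindulka12}. The obstacle is that the unpredictable objects we obtain are exponentially longer than the complexity they are known to have, so copying them would accomplish nothing. Instead, a point stores a \textit{single symbol} from a redundant encoding of such an object, and the preceding digits of the point serve as the address of that symbol. An oracle which compresses many of these symbols could predict the whole object.

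The method also applies to projections. Greenberg and Turetsky \cite{GreTur26} record the question of whether ZFC suffices for a counterexample to (\ref{eq:marstrand}). We do not answer that question, which concerns Lebesgue measure on the directions. We prove the following statement for a singular measure.

\begin{thm}[ZFC]\label{thm:proj}
There are a Borel probability measure $\nu$ on $[\pi/4,\pi/2]$ and a set $\Theta$ of outer $\nu$-measure one such that the following hold.
\begin{enumerate}
\item Every analytic $F\subseteq\R^2$ satisfies $\dim_H(p_\theta F)\geq\frac12\dim_H(F)$ for $\nu$-almost every $\theta$.
\item For every $s\in[0,1)$ there is a set $E\subseteq\R^2$ with $\dim_H(E)=1+s$ and $\dim_H(p_\theta E)=s$ for every $\theta\in\Theta$.
\end{enumerate}
\end{thm}

Since $s<(1+s)/2$, each set in the second item violates the conclusion of the first.

The paper is organized as follows. Section \ref{sec:prelim} collects the definitions and standard facts that we use. Section \ref{sec:chain} develops the substitute for CH. In Section \ref{sec:main} we prove Theorem \ref{thm:main} and its consequences, and in Section \ref{sec:proj} we prove Theorem \ref{thm:proj}. We work in ZFC throughout.

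\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and Classical Dimension}
Logarithms are taken to base two. We write $\Cs$ for the space of binary sequences $\xi=\xi_1\xi_2\ldots$, with the uniform product measure $\mathbf{P}$. The string $\xi_1\ldots\xi_r$ is denoted by $\xi\uh r$, the string $\xi_{a+1}\ldots\xi_b$ by $\xi(a,b]$, and the set of sequences extending a string $\sigma$ by $[\sigma]$. For integers, ``almost every'' means all but finitely many. Dyadic cubes are half-open.

We use Frostman's lemma in the following form (see \cite{BisPer17}). If $F\subseteq\R^n$ is analytic and $0<d<\dim_H(F)$, then there are a constant $C$ and a Borel probability measure $\mu$, supported on a compact subset of $F$, such that $\mu(H)\leq C\diam(H)^d$ for every Borel set $H$.

\subsection{Algorithmic Information Theory}
Let $K^A$ denote prefix-free Kolmogorov complexity relative to the oracle $A$, and let $K^{A,B}$ denote complexity relative to the join $(A,B)$. For $x\in\R^n$, let $K^A_r(x)$ be the least value of $K^A(q)$ over rational points $q$ within $2^{-r}$ of $x$. For $\xi\in\Cs$, let $K^A_r(\xi)=K^A(\xi\uh r)$. In either setting,
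\[
\dim^A(x)=\liminf_{r\to\infty}\frac{K^A_r(x)}{r},\qquad
\Dim^A(x)=\limsup_{r\to\infty}\frac{K^A_r(x)}{r}.
\]
The following facts are standard; see \cite{DowHir10, CasLut15}.
\begin{enumerate}
\item[(K1)] We have $\sum_\sigma 2^{-K^A(\sigma)}\leq1$, so at most $2^\ell$ strings satisfy $K^A(\sigma)\leq\ell$. Consequently $\dim^A(u)=1$ for $\mathbf{P}$-almost every $u$.
\item[(K2)] If a set $Y\subseteq\{0,1\}^r$ can be enumerated from the oracle $A$ and $O(\log r)$ bits of data, then $K^A(\sigma)\leq\log|Y|+O(\log r)$ for all $\sigma\in Y$.
\item[(K3)] Let $x\in[0,1]^n$, and let $\xi$ interleave binary expansions of the coordinates of $x$. Then $K^A_r(x)=K^A(\xi\uh nr)+O(\log r)$. Likewise $K^A_r(x)=K^A(Q)+O(\log r)$, where $Q$ is the dyadic cube of side $2^{-r}$ containing $x$.
\item[(K4)] (Symmetry of information.) For strings of length $O(r)$, we have $K^A(\sigma,\tau)=K^A(\sigma)+K^A(\tau\,|\,\sigma)+O(\log r)$.
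\item[(K5)] (Coding theorem.) If $w$ is a nonnegative, summable, $A$-computable function on strings, then $w(\sigma)=O(2^{-K^A(\sigma)})$.
\end{enumerate}
Changing $r$ by a constant changes $K^A_r(x)$ by $O(\log r)$, and adding an oracle increases complexity by at most a constant. We use both facts without comment.

\subsection{Optimal Oracles}
An oracle attaining the first, respectively second, minimum in (\ref{eq:p2s}) is a \textit{Hausdorff oracle}, respectively \textit{packing oracle}, for $E$.

\begin{defn}[Stull \cite{Stull22}]
A Hausdorff oracle $A$ for $E$ is optimal if, for each oracle $B$ and each $\ve>0$, some $x\in E$ satisfies both $\dim^{A,B}(x)\geq\dim_H(E)-\ve$ and
\[
K^{A,B}_r(x)\geq K^A_r(x)-\ve r\quad\text{for almost every }r.
\]
\end{defn}

It is convenient to have a name for the property in Theorem \ref{thm:main}. For a point or sequence $x$, let
\[
\Delta^{A,B}(x)=\limsup_{r\to\infty}\frac{K^A_r(x)-K^{A,B}_r(x)}{r}.
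\]

\begin{defn}
Let $\gamma>0$. A subset $E$ of $\R^n$ or of $\Cs$ is $\gamma$-compressible if for every oracle $A$ there is an oracle $B$ such that each $x\in E$ satisfies $\dim^{A,B}(x)=0$ or $\Delta^{A,B}(x)\geq\gamma$.
\end{defn}

It suffices to check this for oracles $A$ which compute a fixed oracle $Z$. Indeed, if $B$ works for $(A,Z)$, then $(Z,B)$ works for $A$.

\begin{obs}\label{obs:compress}
Let $E\subseteq\R^n$ be $\gamma$-compressible, and let $F\subseteq E$ have positive Hausdorff dimension. Then $F$ has no optimal Hausdorff oracle, and $\dim_P(F)\geq\dim_H(F)+\gamma$.
\end{obs}
\begin{proof}
Let $A$ be any oracle, let $B$ be given by compressibility, and let $0<\ve<\min\{\gamma,\dim_H(F)\}$. Every $x\in F$ with $\dim^{A,B}(x)\geq\dim_H(F)-\ve$ has $\Delta^{A,B}(x)\geq\gamma>\ve$. Hence $A$ is not optimal for $F$. By (\ref{eq:p2s}) such a point $x$ exists, and it satisfies
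\[
\Dim^A(x)\geq\dim^{A,B}(x)+\Delta^{A,B}(x)\geq\dim_H(F)-\ve+\gamma.
\]
Taking $A$ to be a packing oracle for $F$ gives the second claim.
\end{proof}

In particular, the constant $t-s$ in Theorem \ref{thm:main} is best possible.

\section{A Substitute for the Continuum Hypothesis}\label{sec:chain}

\subsection{Traces}
Define $e_0(k)=k$ and $e_{j+1}(k)=2^{e_j(k)}$. Note that $e_{j+1}(k)=e_j(2^k)$. In this subsection, functions map the positive integers to the nonnegative integers. A function $f$ is \textit{tame} if, for some $j$, we have $f(k)<e_j(k)$ for almost every $k$. We code tuples by products of prime powers, and finite sets by their increasing enumerations. With this coding, the function $k\mapsto\langle f(1),\ldots,f(g(k))\rangle$ is tame whenever $f$ and $g$ are.

A \textit{trace of width $w$} is a sequence $S$ of finite sets of integers with $|S(k)|\leq w(k)$ for all $k$. It \textit{captures} a family of functions if each $f$ in the family satisfies $f(k)\in S(k)$ for almost every $k$. Finitely many of the sets $S(k)$ can be emptied without affecting this, so width bounds need only be checked for large $k$. Traces are also called slaloms \cite{Bartoszynski84, GolShe93}. See \cite{Goto21} for their use in the study of Hausdorff measures.

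\begin{defn}
Let $\kappa$ be the least cardinality of a family of tame functions which is not captured by any trace of width $w(k)=k$.
\end{defn}

Such families exist: for a trace $S$ of width $k$, the tame function $f(k)=\min(\N\setminus S(k))$ is not captured. The cardinal $\kappa$ is uncountable, since $S(k)=\{f_1(k),\ldots,f_k(k)\}$ captures $f_1,f_2,\ldots$. We need no further information about its value.

The next lemma says that $\kappa$ functions are enough to escape much wider traces. Set
\[
W(k)=e_2(k^5).
\]
The proof combines composition rules of the kind used by Goldstern and Shelah \cite{GolShe93} with the change of index of Terwijn and Zambella \cite{TerZam01}.

\begin{lem}\label{lem:family}
There is a family of $\kappa$ functions, each satisfying $f(k)<e_3(k)$ for all $k$, which is not captured by any trace of width $W$.
\end{lem}
\begin{proof}
For positive functions $F$ and $G$, write $F\rightsquigarrow G$ if every family of at most $\kappa$ functions, each satisfying $f(k)<F(k)$ for almost every $k$, is captured by a trace of width $G$. This relation obeys two rules.
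\begin{enumerate}
\item[(a)] If $F\rightsquigarrow G$ and $G\rightsquigarrow H$, then $F\rightsquigarrow H$. To see this, capture the family by a trace $S$ of width $G$. Replace $f(k)$ by its position in $S(k)$, counted from $0$, or by $0$ if it is absent. Capture the new functions with width $H$, and turn positions back into elements of $S(k)$.
\item[(b)] If $F\rightsquigarrow G$, and $h$ is positive and eventually strictly increasing, then $F\circ h\rightsquigarrow G\circ h$. To see this, put $f'(h(k))=f(k)$ for large $k$, and $f'=0$ elsewhere. If $S$ captures the functions $f'$, then $S\circ h$ captures the functions $f$.
\end{enumerate}

Suppose, for a contradiction, that $e_3\rightsquigarrow W$. Let $h(k)=\lfloor2^{k/5}\rfloor$. Then $W(h(k))\leq e_2(2^k)=e_3(k)$, so $W\circ h\rightsquigarrow W$. By (a) and (b), $W\circ h^m\rightsquigarrow W$ for every iterate $h^m$. Since $h^2(k)\geq2^k$ for large $k$, we have $W(h^{2j}(k))\geq e_j(k)$ for each fixed $j$ and all large $k$. Therefore
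\[
e_j\rightsquigarrow W\quad\text{for every }j\geq1.
\]

Let $\mathcal{F}$ be any family of $\kappa$ tame functions. Put $V(k)=kW(k)$, and for $f\in\mathcal{F}$ define the tame function
\[
\hat f(k)=\langle f(1),\ldots,f(V(k+1))\rangle.
\]
For each $j\geq1$, choose a trace $S_j$ of width $W$ capturing those $\hat f$ which are eventually below $e_j$. Then $\hat S(k)=S_1(k)\cup\ldots\cup S_k(k)$ has width $V$ and captures every $\hat f$. For $V(k)\leq m<V(k+1)$, let $S(m)$ be the set of $m$th entries of the tuples of length $V(k+1)$ coded in $\hat S(k)$. For $m<V(1)$, let $S(m)=\emptyset$. Then $|S(m)|\leq m$, and $S$ captures $\mathcal{F}$. This contradicts the definition of $\kappa$.

Thus some family of at most $\kappa$ functions, each eventually below $e_3$, is not captured with width $W$. It has exactly $\kappa$ members, because $W(k)\geq k$. Changing finitely many values of each function gives the bound for all $k$.
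\end{proof}

For the rest of the paper, fix an enumeration $\{f_\alpha\,|\,\alpha<\kappa\}$ of such a family. Its proper initial segments have fewer than $\kappa$ members. So, for each $\alpha<\kappa$, we may fix a trace $S_\alpha$ of width $k$ such that
\begin{equation}\label{eq:capture}
\beta\leq\alpha\quad\Longrightarrow\quad f_\beta(k)\in S_\alpha(k)\text{ for almost every }k.
\end{equation}
After deleting and adding elements, we may assume that $S_\alpha(k)$ consists of exactly $k$ integers from $[0,e_3(k))$.

\begin{obs}\label{obs:oracle}
For every $\beta<\kappa$ there is an oracle $T_\beta$ such that, for each fixed $\alpha\leq\beta$,
\[
K^{T_\beta}\big(f_\alpha(k),S_\alpha(1),\ldots,S_\alpha(k)\big)=O(\log k).
\]
\end{obs}
\begin{proof}
The code of the displayed tuple is a tame function of $k$. There are fewer than $\kappa$ of these functions with $\alpha\leq\beta$, so a trace of width $k$ captures them. Let $T_\beta$ encode this trace. For large $k$, the tuple is described by $k$ and a position in a list of length at most $k$.
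\end{proof}

\subsection{Codes}
We now encode the value $f_\alpha(k)$ as a long table, so that only a few possible values have tables which meet a given set unusually often. This is the usual probabilistic construction of extractors, viewed as codes as in \cite{TaSZuc04}. We include the proof for the parameters we need.

\begin{lem}\label{lem:code}
For all positive integers $p,q,M$, there are functions
\[
c_i:\{0,1\}^p\to\{0,1\}^q,\qquad 0\leq i<2^M,
\]
with the following property. For every $Y\subseteq\{0,1\}^{p+q}$, fewer than $2^{p+q}$ indices $i$ satisfy
\begin{equation}\label{eq:overload}
\big|\{\sigma\in\{0,1\}^p\,|\,\sigma c_i(\sigma)\in Y\}\big|\geq2^{1-q}|Y|+M+2.
\end{equation}
\end{lem}
\begin{proof}
Choose all values $c_i(\sigma)$ independently and uniformly. Fix $Y$, and let $N_i$ be the left side of (\ref{eq:overload}). It is a sum of independent indicator variables, with mean $m=2^{-q}|Y|$. Hence $\mathbb{E}\,2^{N_i}\leq e^m\leq2^{2m}$. By Markov's inequality, (\ref{eq:overload}) has probability at most $2^{-M-2}$.

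Let $L=2^{p+q}$. The variables $N_i$ are independent, so the probability that at least $L$ indices satisfy (\ref{eq:overload}) is at most $2^{ML}2^{-(M+2)L}=4^{-L}$. There are $2^L$ sets $Y$. With positive probability, therefore, the conclusion holds for all of them.
\end{proof}

We always use the lexicographically first such family, and call it the \textit{$(p,q,M)$-code}. It is computable from $p$, $q$ and $M$.

\subsection{A chain of sets of dimension zero}\label{ssec:chain}
Under CH, Cantor space is an increasing union of countable sets. We construct a chain which can play the same role in ZFC. Throughout the paper, let
\[
n_k=2^{k^2},\qquad k\geq0.
\]
For $k\geq1$, take the $(p,q,M)$-code with
\[
p=2^k+3,\qquad q=n_k-n_{k-1},\qquad M=e_2(k).
\]
Its indices are the integers $0\leq i<e_3(k)$. Let $D_{k,i}\subseteq\{0,1\}^q$ be the range of $c_i$, so that $|D_{k,i}|\leq2^p$. If $Y'\subseteq\{0,1\}^q$ has at most $2^q/4$ elements, then
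\begin{equation}\label{eq:disperser}
\big|\{i\,|\,D_{k,i}\subseteq Y'\}\big|<2^{p+q}.
\end{equation}
Indeed, take $Y=\{0,1\}^p\times Y'$. When $D_{k,i}\subseteq Y'$, the left side of (\ref{eq:overload}) is $2^p=8M$, while the right side is at most $5M+2$.

For $\alpha<\kappa$, define
\[
U_\alpha=\{u\in\Cs\,|\,u(n_{k-1},n_k]\in D_{k,f_\alpha(k)}\text{ for infinitely many }k\},
\]
and let $U=\bigcup_{\alpha<\kappa}U_\alpha$.

\begin{prop}\label{prop:chain}
The sets $U_\alpha$ have the following properties.
\begin{enumerate}
\item If $\alpha\leq\beta$ and $u\in U_\alpha$, then $\dim^{T_\beta}(u)=0$.
\item The set $U$ has outer $\mathbf{P}$-measure one. In particular, for every oracle $A$ there is a $u\in U$ with $\dim^A(u)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\alpha\leq\beta$ and $u\in U_\alpha$. For infinitely many $k$, the string $u\uh n_k$ is determined by $u\uh n_{k-1}$, the value $f_\alpha(k)$, and a position in $D_{k,f_\alpha(k)}$. By Observation \ref{obs:oracle}, these $k$ satisfy
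\[
K^{T_\beta}(u\uh n_k)\leq n_{k-1}+2^k+O(\log n_k)=o(n_k).
\]

For the second item, it suffices to show that $U$ meets every closed set $C$ with $\mathbf{P}(C)>0$. Call a string $\sigma$ \textit{alive} if $\mathbf{P}(C\cap[\sigma])>0$, and \textit{dense} if $\mathbf{P}(C\cap[\sigma])\geq\frac34\mathbf{P}([\sigma])$. For a dense string $\sigma$ of length $n_{k-1}$, let
\[
Y_\sigma=\{w\in\{0,1\}^{n_k-n_{k-1}}\,|\,\sigma w\text{ is not alive}\}.
\]
This set contains at most a quarter of the strings of that length. Let $S(k)$ be the set of $i<e_3(k)$ such that $D_{k,i}\subseteq Y_\sigma$ for some dense $\sigma$ of length $n_{k-1}$. By (\ref{eq:disperser}), for large $k$,
\[
|S(k)|\leq2^{n_k+2^k+3}\leq W(k).
\]
By Lemma \ref{lem:family}, there is an $\alpha$ such that $f_\alpha(k)\notin S(k)$ for infinitely many $k$.

Let $\tau$ be alive. By the Lebesgue density theorem, some sequence extending $\tau$ has all its sufficiently long prefixes dense. We may therefore choose an arbitrarily large $k$ with $f_\alpha(k)\notin S(k)$, and a dense extension $\sigma$ of $\tau$ of length $n_{k-1}$. By the definition of $S(k)$, there is a $w\in D_{k,f_\alpha(k)}$ such that $\sigma w$ is alive.

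Starting from the empty string and repeating this step, we obtain a sequence $u\in U_\alpha$ all of whose prefixes are alive. Since $C$ is closed, $u\in C$. The last assertion follows from (K1).
\end{proof}

\section{Sets Without Optimal Hausdorff Oracles}\label{sec:main}

\subsection{The construction in Cantor space}\label{ssec:cantor}
Fix $\rho\in[0,1)$. For $m\geq1$, let
\[
a_m=\min\{n_m,\ n_{m-1}+\lfloor\rho n_m\rfloor\},\qquad I_m=\{a_m+1,\ldots,n_m\}.
\]
We call $I_m$ the $m$th \textit{window}. The windows are disjoint, they are nonempty for large $m$, and $a_m/n_m\to\rho$. Let $Z$ be an oracle encoding the sequence $(a_m)$.

\begin{obs}\label{obs:free}
At least $\rho r-1$ of the positions $1,\ldots,r$ lie in no window.
\end{obs}
\begin{proof}
We use induction on $r$. If $r$ lies in no window, the count increases by one. If $r\in I_m$, then the positions $n_{m-1}+1,\ldots,a_m$ lie in no window, and there are $\lfloor\rho n_m\rfloor\geq\rho r-1$ of them.
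\end{proof}

For the rest of this section we assume $\rho>0$. A nonempty window $I_m$ is \textit{active} if $m=k^2+j$ for some $1\leq j\leq k$. The pair $(k,j)$ is then unique, and we call $k$ the \textit{level} of the window. To an active window of level $k$ we attach the $(a_m,\,n_m-a_m,\,e_2(k))$-code
\[
c^m_i:\{0,1\}^{a_m}\to\{0,1\}^{n_m-a_m},\qquad0\leq i<e_3(k).
\]

For $\alpha<\kappa$ and $u\in\Cs$, define $\xi=\Phi_\alpha(u)$ from left to right. The positions outside the active windows receive the bits of $u$, in order. The active window $I_m$, with $m=k^2+j$, receives
\[
\xi(a_m,n_m]=c^m_i(\xi\uh a_m),\quad\text{where $i$ is the $j$th element of }S_\alpha(k).
\]
Finally, let
\[
X_\alpha=\Phi_\alpha(U_\alpha),\qquad X=\bigcup_{\alpha<\kappa}X_\alpha.
\]
The following is immediate from (\ref{eq:capture}).

\begin{obs}\label{obs:copy}
Let $\beta\leq\alpha$ and $\xi\in X_\alpha$. For almost every $k$, there is an active window $I_m$ of level $k$ such that $\xi(a_m,n_m]=c^m_{f_\beta(k)}(\xi\uh a_m)$.
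\end{obs}

\begin{lem}\label{lem:dimX}
Every $\xi\in X$ satisfies $\dim^{Z,f_0}(\xi)\leq\rho$. For every oracle $A$, some $\xi\in X$ satisfies $\dim^A(\xi)\geq\rho$.
\end{lem}
\begin{proof}
Apply Observation \ref{obs:copy} with $\beta=0$. For infinitely many $m$,
\[
K^{Z,f_0}(\xi\uh n_m)\leq a_m+O(\log n_m)=\rho n_m+o(n_m).
\]
This proves the first claim.

Given $A$, use Proposition \ref{prop:chain} to choose $\alpha$ and $u\in U_\alpha$ with $\dim^{A,Z}(u)=1$. Let $\xi=\Phi_\alpha(u)$. By Observation \ref{obs:free}, a prefix of $u$ of length at least $\rho r-1$ can be computed from $\xi\uh r$ and $Z$. Hence $\dim^A(\xi)\geq\dim^{A,Z}(\xi)\geq\rho$.
\end{proof}

The next lemma is the main step of the argument.

\begin{lem}\label{lem:compressX}
The set $X$ is $(1-\rho)$-compressible.
\end{lem}
\begin{proof}
Let $A$ be an oracle. We first use $A$ to define a trace. For an active window $I_m$ and an integer $0\leq\ell\leq2n_m$, let
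\[
Y_{m,\ell}=\{\tau\in\{0,1\}^{n_m}\,|\,K^A(\tau)\leq\ell\}.
\]
By (K1), $|Y_{m,\ell}|\leq2^\ell$. Write $q_m=n_m-a_m$, and put
\[
G_{m,\ell,i}=Y_{m,\ell}\cap\{\sigma c^m_i(\sigma)\,|\,\sigma\in\{0,1\}^{a_m}\}.
\]
Let $S(k)$ be the set of all $i<e_3(k)$ such that
\begin{equation}\label{eq:bad}
|G_{m,\ell,i}|\geq2^{1+\ell-q_m}+e_2(k)+2
\end{equation}
for some active window $I_m$ of level $k$ and some $0\leq\ell\leq2n_m$.

A window of level $k$ has $m\leq2k^2$, so $n_m\leq N$, where $N=2^{4k^4}$. By Lemma \ref{lem:code}, each pair $(m,\ell)$ contributes fewer than $2^N$ indices to $S(k)$. Hence, for large $k$,
\[
|S(k)|\leq k(2N+1)2^N\leq2^{2N}=e_2(4k^4+1)\leq W(k).
\]
By Lemma \ref{lem:family}, there is a $\beta<\kappa$ such that $f_\beta(k)\notin S(k)$ for infinitely many $k$. We claim that
\[
B=(Z,f_\beta,T_\beta)
\]
has the required property. Let $\xi=\Phi_\alpha(u)$, with $u\in U_\alpha$.

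First suppose that $\alpha\leq\beta$. The string $\xi\uh r$ can be computed from $Z$, $u\uh r$ and $S_\alpha(1),\ldots,S_\alpha(r)$. By Observation \ref{obs:oracle},
\[
K^B(\xi\uh r)\leq K^B(u\uh r)+O(\log r).
\]
Proposition \ref{prop:chain} now gives $\dim^{A,B}(\xi)=0$.

Now suppose that $\alpha>\beta$. Let $k$ be large, with $f_\beta(k)\notin S(k)$, and let $I_m$ be the window given by Observation \ref{obs:copy}. Put $\ell=K^A(\xi\uh n_m)$. Then $\ell\leq2n_m$, and
\[
\xi\uh n_m\in G_{m,\ell,f_\beta(k)}.
\]
This set can be enumerated from $(A,B)$, given $m$ and $\ell$. Since $f_\beta(k)\notin S(k)$, it does not satisfy (\ref{eq:bad}). So, by (K2),
\begin{equation}\label{eq:key}
K^{A,B}(\xi\uh n_m)\leq\max\big\{K^A(\xi\uh n_m)-q_m,\ 2^k\big\}+O(\log n_m).
\end{equation}
This holds for infinitely many $k$, each with its own $m>k^2$. If the maximum equals $2^k$ infinitely often, then $\dim^{A,B}(\xi)=0$, because $n_m\geq2^{k^4}$. Otherwise the first term is the maximum infinitely often. Since $q_m/n_m\to1-\rho$, inequality (\ref{eq:key}) then gives $\Delta^{A,B}(\xi)\geq1-\rho$.
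\end{proof}

\subsection{Passing to $\R^n$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be the set constructed above with $\rho=s/t$. Let $P$ be the set of positive integers $i$ such that $\lfloor ti/n\rfloor>\lfloor t(i-1)/n\rfloor$. Since $t\leq n$, exactly $\lfloor tr\rfloor$ of the first $nr$ positive integers belong to $P$.

Given $\xi\in\Cs$, write its bits in the positions of $P$, and write zeros in all other positions. Read the result as the interleaved binary expansions of the coordinates of a point $\psi(\xi)\in[0,1]^n$. By (K3), every oracle $A$ which computes $P$ satisfies
\[
K^A_r(\psi(\xi))=K^A(\xi\uh\lfloor tr\rfloor)+O(\log r).
\]
The integers $\lfloor tr\rfloor$ have bounded gaps. So, for such $A$ and for every $B$, the map $\psi$ multiplies each of $\dim^A$, $\Dim^A$ and $\Delta^{A,B}$ by $t$.

Let $E=\psi(X)$. By Lemma \ref{lem:dimX} and (\ref{eq:p2s}), $\dim_H(E)=t\rho=s$. By Lemma \ref{lem:compressX}, $E$ is $(t-s)$-compressible. Every $x\in E$ has $\Dim^P(x)\leq t$, so $\dim_P(E)\leq t$. Observation \ref{obs:compress} gives $\dim_P(E)\geq t$, as well as the assertion about subsets of $E$.
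\end{proof}

\begin{cor}\label{cor:pairs}
Let $0\leq s\leq t\leq n$. The following are equivalent.
\begin{enumerate}
\item Every nonempty $E\subseteq\R^n$ with $\dim_H(E)=s$ and $\dim_P(E)=t$ has an optimal Hausdorff oracle.
\item Either $s=0$ or $s=t$.
\end{enumerate}
\end{cor}
\begin{proof}
Stull \cite{Stull22} proved that sets with equal Hausdorff and packing dimensions have optimal Hausdorff oracles. If $s=0$, fix $x\in E$, and let $A$ be the join of $x$ with a Hausdorff oracle for $E$. Then $K^A_r(x)=O(\log r)$, so $x$ witnesses the optimality of $A$ for every $B$ and $\ve$. Theorem \ref{thm:main} covers the remaining pairs.
\end{proof}

\subsection{Subsets of analytic sets}
Every analytic set has an optimal Hausdorff oracle \cite{Stull22}. We now show that, in positive dimension, this property never passes to all subsets.

\begin{thm}\label{thm:analytic}
Every analytic set $F\subseteq\R^n$ of positive Hausdorff dimension has a subset of positive Hausdorff dimension with no optimal Hausdorff oracle.
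\end{thm}
\begin{proof}
We embed the set $X$ into $F$. Let $\mu$ be given by Frostman's lemma, with exponent $d>0$. After restricting, normalizing, and translating by an integer vector, we may assume that $\mu([0,1)^n)=1$, and that $\mu(Q)\leq C2^{-dr}$ for every dyadic cube $Q$ of side $2^{-r}$.

Call such a cube \textit{heavy} if $\mu(Q)\geq2^{-(n+1)r}$. The unit cube is heavy. The cubes of side $2^{-R}$ which are not heavy have total measure at most $2^{-R}$. So, if $R>(n+1)r$, each heavy cube of side $2^{-r}$ contains at least $C^{-1}2^{dR-(n+1)r-1}$ heavy cubes of side $2^{-R}$. Sorting these by the parities of their coordinates, we find that a proportion at least $2^{-n}$ of them are at distance at least $2^{-R}$ from one another.

Put $r_0=0$ and $r_j=L^j$ for $j\geq1$, where $L$ is a sufficiently large integer. Then each heavy cube of side $2^{-r_{j-1}}$ contains $2^{\lceil dr_j/2\rceil}$ heavy cubes of side $2^{-r_j}$ which are separated in this way. Fix such a choice in every heavy cube. Divide $\xi\in\Cs$ into consecutive blocks of lengths $\lceil dr_j/2\rceil$, and let the $j$th block select a cube of side $2^{-r_j}$ inside the previous one. The closures of the selected cubes meet in a single point $\psi(\xi)$. It lies in the support of $\mu$, and hence in $F$.

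Let $A$ be an oracle which computes the tree of chosen cubes. The total length of the first $j$ blocks is comparable to $r_j$, and $r_{j+1}=Lr_j$ for $j\geq1$. So there is an integer $c$ with the following two properties, relative to $A$. The string $\xi\uh cr$ computes $\psi(\xi)$ to precision $r$. The dyadic cube $Q$ of side $2^{-cr}$ containing $\psi(\xi)$ computes $\xi\uh r$. In particular,
\begin{equation}\label{eq:holder}
c^{-1}\dim^A(\xi)\leq\dim^A(\psi(\xi))\leq c\dim^A(\xi).
\end{equation}
By (K3) and (K4), we also have
\[
K^A_{cr}(\psi(\xi))=K^A(\xi\uh r)+K^A(Q\,|\,\xi\uh r)+O(\log r).
\]
The same identity holds relative to $(A,B)$, and the conditional term does not increase by more than a constant. Subtracting, we get
\[
\Delta^{A,B}(\psi(\xi))\geq c^{-1}\Delta^{A,B}(\xi).
\]
Together with (\ref{eq:holder}) and Lemmas \ref{lem:dimX} and \ref{lem:compressX}, this shows that $\psi(X)\subseteq F$ is $\frac{1-\rho}{c}$-compressible and has Hausdorff dimension at least $\rho/c$. Observation \ref{obs:compress} completes the proof.
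\end{proof}

\subsection{A classical consequence}

\begin{cor}\label{cor:classical}
Let $E$ be the set of Theorem \ref{thm:main}. For every finite Borel measure $\mu$ on $\R^n$ and every $\gamma<t-s$, there are sets $G_1,G_2,\ldots$ such that $G_r$ is a union of dyadic cubes of side $2^{-r}$, $\mu(G_r)\leq2^{-\gamma r}$, and
\[
\dim_H\Big(E\setminus\limsup_{r\to\infty}G_r\Big)=0.
\]
\end{cor}
\begin{proof}
Let $A$ compute the measures of all dyadic cubes. By (K5), there is a constant $C$ such that $\mu(Q)\leq Cr^22^{-K^A(Q)}$ for every dyadic cube $Q$ of side $2^{-r}$, $r\geq1$. Let $B$ be given by Theorem \ref{thm:main}, and fix $\gamma<\gamma'<t-s$. Let $G_r$ be the union of the cubes $Q$ of side $2^{-r}$ with $K^A(Q)\geq K^{A,B}(Q)+\gamma'r$. By (K1),
\[
\mu(G_r)\leq Cr^22^{-\gamma'r}\sum_Q2^{-K^{A,B}(Q)}\leq2^{-\gamma r}
\]
for large $r$. Replace the finitely many other $G_r$ by the empty set. By (K3) and (\ref{eq:main}), a point $x\in E$ which lies in only finitely many $G_r$ has $\dim^{A,B}(x)=0$. The conclusion follows from (\ref{eq:p2s}).
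\end{proof}

\section{Projections}\label{sec:proj}
We now prove Theorem \ref{thm:proj}. For $\lambda\in[0,1]$, let $L_\lambda(x,y)=\lambda x+y$. If $\lambda=\cot\theta$, then $p_\theta=(\sin\theta)L_\lambda$. We may therefore work with slopes $\lambda\in[0,1]$ in place of angles.

For $m\geq1$ and $v\in\Cs$, define
\[
N(m)=2m+e_2\big(\lfloor m/\log(m+1)\rfloor\big),\qquad
\lambda(v)=\sum_{m\geq1}v_m2^{-N(m)}.
\]
Let $\nu$ be the image of $\mathbf{P}$ under $v\mapsto\lambda(v)$, and let $\Theta=\lambda(U)$. By Proposition \ref{prop:chain}, $\Theta$ has outer $\nu$-measure one.

We have $N(m+1)\geq N(m)+2$. So, if $v\uh m=v'\uh m$, then $|\lambda(v)-\lambda(v')|\leq2^{-N(m)}$. If $v\uh m\neq v'\uh m$, then $|\lambda(v)-\lambda(v')|\geq2^{-N(m)-1}$. Given a short interval $I$, let $m$ be the largest integer with $|I|<2^{-N(m)-1}$. Then $\nu(I)\leq2^{-m}$, while
\[
\log\log(1/|I|)\leq\log\big(N(m+1)+1\big)=2^{o(m)}.
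\]
Thus every sufficiently short interval satisfies
\begin{equation}\label{eq:nu}
\nu(I)\leq\big(\log\log(1/|I|)\big)^{-4}.
\end{equation}

\subsection{Analytic sets}
Bourgain \cite{Bourgain10} and Oberlin \cite{Oberlin12} showed that an analytic set keeps half of its dimension outside a set of directions of Hausdorff dimension zero. The support of $\nu$ itself has dimension zero, so we need a finer bound. It comes from the familiar fact that two projections in separated directions locate a point.

\begin{lem}\label{lem:half}
If $F\subseteq\R^2$ is analytic, then $\dim_H(L_\lambda F)\geq\frac12\dim_H(F)$ for $\nu$-almost every $\lambda$.
\end{lem}
\begin{proof}
Fix $0<2\sigma<d<\dim_H(F)$. It suffices to show that $\dim_H(L_\lambda F)\geq\sigma$ for $\nu$-almost every $\lambda$. Let $\mu$ be given by Frostman's lemma with exponent $d$. Choose $\ve\in(0,1)$ such that
\[
\eta=d(1-\ve)-2\sigma(1+\ve)>0,
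\]
and let $\delta_k=2^{-(1+\ve)^k}$. Call $\lambda\in[0,1]$ \textit{$k$-bad} if there is a union $G_\lambda$ of at most $\delta_{k+1}^{-\sigma}$ intervals of length $\delta_k$ with $\mu(L_\lambda^{-1}G_\lambda)\geq k^{-2}$.

Suppose that $\dim_H(L_\lambda F)<\sigma$, and let $k_0\geq3$. Cover $L_\lambda F$ by intervals $I$ with $0<|I|\leq\delta_{k_0}$ and $\sum|I|^\sigma\leq1$. At most $\delta_{k+1}^{-\sigma}$ of them have length in $(\delta_{k+1},\delta_k]$. Since $\sum_{k\geq k_0}k^{-2}<1$, the slope $\lambda$ is $k$-bad for some $k\geq k_0$. Thus it is $k$-bad for infinitely many $k$.

Now let $\lambda$ and $\lambda'$ be $k$-bad, with $|\lambda-\lambda'|\geq\delta_k^\ve$. For intervals $I,I'$ of length $\delta_k$, the parallelogram $L_\lambda^{-1}I\cap L_{\lambda'}^{-1}I'$ has diameter at most $5\delta_k^{1-\ve}$. Therefore
\[
\mu\big(L_\lambda^{-1}G_\lambda\cap L_{\lambda'}^{-1}G_{\lambda'}\big)
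=O\big(\delta_{k+1}^{-2\sigma}\delta_k^{d(1-\ve)}\big)=O(\delta_k^\eta).
\]
If there were $2k^2$ such slopes, pairwise $\delta_k^\ve$-separated, then the union of the sets $L_\lambda^{-1}G_\lambda$ would have measure at least $2-O(k^4\delta_k^\eta)$. This is impossible for large $k$. So the $k$-bad slopes are covered by $2k^2$ intervals of length $2\delta_k^\ve$. By (\ref{eq:nu}), these intervals have total $\nu$-measure $O(k^{-2})$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{A set of Davies type}
As in the constructions of \cite{Davies79, Stull22, GreTur26}, each window will be used to shrink the projection in one direction. Here the directions are supplied by the traces $S_\alpha$.

Fix $s\in[0,1)$, and take the windows $I_m$ and the oracle $Z$ of Section \ref{ssec:cantor} with $\rho=s$. We choose the active windows anew. For $\alpha<\kappa$ and $k\geq1$, let
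\[
R_\alpha(k)=\{\sigma w\,|\,\sigma\in\{0,1\}^{n_{k-1}},\ w\in D_{k,i}\text{ for some }i\in S_\alpha(k)\}.
\]
This set has at most $k2^{n_{k-1}+2^k+3}$ elements. Put $J_k=2^{2n_{k-1}}$. Choose $k_0$, independent of $\alpha$, such that for all $k\geq k_0$ we have $|R_\alpha(k)|\leq J_k$, and every $m\in(J_k,2J_k]$ satisfies $I_m\neq\emptyset$ and
\begin{equation}\label{eq:precision}
n_m\leq e_2(4n_{k-1}+2)\leq N(n_k).
\end{equation}
The last inequality holds for large $k$ because $n_k/n_{k-1}=2^{2k-1}$, while $\log(n_k+1)\leq k^2+1$.

For $k\geq k_0$, the active windows of level $k$ are now the $I_m$ with $J_k<m\leq2J_k$. Different levels use different windows. List $R_\alpha(k)$ lexicographically as $\tau_1,\ldots,\tau_{J_k}$, repeating the last string if necessary. To the window with $m=J_k+j$ we attach the rational slope $\lambda_m=\lambda(\tau_j000\ldots)$.

For $u\in\Cs$, we define a point $\Psi_\alpha(u)=(x,y)\in[0,1]^2$ by giving its binary digits. Write the bits of $u$, in order, into the places $x_1,y_1,x_2,y_2,\ldots$, skipping $y_i$ whenever $i$ lies in an active window. Let $x^{(r)}$ and $y^{(r)}$ denote the numbers given by the first $r$ digits. We fill the active windows in increasing order. For the window $I_m$, let $g_m$ be the least integer multiple of $2^{-a_m}$ such that
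\[
g_m-\lambda_mx^{(n_m)}-y^{(a_m)}\geq0.
\]
This difference is less than $2^{-a_m}$. Copy its binary digits in the positions of $I_m$ into the same positions of $y$. Whatever the later digits are, we then have
\begin{equation}\label{eq:grid}
|\lambda_mx+y-g_m|\leq2\cdot2^{-n_m}.
\end{equation}
Finally, let $E=\bigcup_{\alpha<\kappa}\Psi_\alpha(U_\alpha)$.

\begin{lem}\label{lem:projsmall}
For every $\lambda\in\Theta$, we have $\dim_H(L_\lambda E)\leq s$.
\end{lem}
\begin{proof}
Write $\lambda=\lambda(v)$, with $v\in U_\beta$, and let $B=(Z,T_\beta,v)$. Let $z=(x,y)=\Psi_\alpha(u)$, with $u\in U_\alpha$. By (\ref{eq:p2s}), it suffices to prove that $\dim^B(L_\lambda z)\leq s$.

First suppose that $\alpha>\beta$. By (\ref{eq:capture}) and the definition of $U_\beta$, we have $v\uh n_k\in R_\alpha(k)$ for infinitely many $k\geq k_0$. For each of these $k$, by (\ref{eq:precision}), some active window $I_m$ of level $k$ satisfies
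\[
|\lambda-\lambda_m|\leq2^{-N(n_k)}\leq2^{-n_m}.
\]
By (\ref{eq:grid}), $L_\lambda z$ is then within $3\cdot2^{-n_m}$ of $g_m$, which is a multiple of $2^{-a_m}$ in $[0,3]$. Hence
\[
K_{n_m}(L_\lambda z)\leq a_m+O(\log n_m)=sn_m+o(n_m)
\]
for infinitely many $m$, as required.

Now suppose that $\alpha\leq\beta$. We claim that $z$ can be computed to within $O(2^{-r})$ from $Z$, $u\uh2r$, $S_\alpha(1),\ldots,S_\alpha(r)$, and a bounded number of further bits. These data give $x^{(r)}$. If $r$ lies in no active window, they also give $y^{(r)}$. If $r$ lies in the active window $I_m$, they give $y^{(a_m)}$ and $\lambda_m$, which leaves boundedly many possibilities for $g_m$. By (\ref{eq:grid}), the number $g_m-\lambda_mx^{(r)}$ is within $3\cdot2^{-r}$ of $y$. This proves the claim. By Observation \ref{obs:oracle},
\[
K^B_r(z)\leq K^B(u\uh2r)+O(\log r).
\]
So $\dim^B(z)=0$, by Proposition \ref{prop:chain}. Since $B$ computes $\lambda$, we conclude that $\dim^B(L_\lambda z)=0$.
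\end{proof}

\begin{lem}\label{lem:projlarge}
The Hausdorff dimension of $E$ is at least $1+s$.
\end{lem}
\begin{proof}
Let $A$ be a Hausdorff oracle for $E$. By Proposition \ref{prop:chain}, there are $\alpha$ and $u\in U_\alpha$ with $\dim^{A,Z}(u)=1$. Let $z=\Psi_\alpha(u)$. By Observation \ref{obs:free}, the first $r$ digits of the two coordinates of $z$ contain a prefix of $u$ of length at least $(1+s)r-1$, in positions computable from $Z$. By (K3),
\[
\dim_H(E)\geq\dim^A(z)\geq\dim^{A,Z}(z)\geq1+s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Transfer $\nu$ and $\Theta$ to angles by $\lambda=\cot\theta$. The first item is Lemma \ref{lem:half}. For the second, let $\lambda\in\Theta$. The invertible linear map $(x,y)\mapsto(x,L_\lambda(x,y))$ sends $E$ into $[0,1]\times L_\lambda E$. So, by Lemmas \ref{lem:projsmall} and \ref{lem:projlarge},
\[
1+s\leq\dim_H(E)\leq1+\dim_H(L_\lambda E)\leq1+s,
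\]
and equality holds throughout.
\end{proof}

\end{document}
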